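\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rO}{\mathrm{O}}

\begin{document}

\title{Hubbard--Stratonovich transformations over real hyperbolic domains for arbitrary sources and weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Hubbard--Stratonovich transformation over the Pruisken--Sch\"afer domain of $\rO(m,n)$, with the sign-alternating volume element conjectured by Wei and Fyodorov, is known to hold for a Gaussian weight, a particular cutoff and a source in a positive cone. We remove all three restrictions. The signed Gaussian is an eigenfunction of the Fourier transform on the whole space of sources, and a corresponding formula holds for every bounded integrable invariant weight. For Schwartz weights no cutoff is needed if the non-compact variables are integrated last. The identity holds orbit by orbit: an alternating sum of Harish-Chandra--Itzykson--Zuber integrals over $\rO(m,n)$ equals the integral over $\rO(m+n)$, up to an explicit factor. We also show that no other exponentially decaying invariant density produces a Gaussian, and we extend the cutoff-free formula to other non-compact groups.
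\end{abstract}

\section{Introduction and formulation of the results}

The passage from a disordered one-particle Hamiltonian to a nonlinear $\sigma$-model, with replicas \cite{sw,ps} or with supersymmetry \cite{efe,vwz}, relies on the Hubbard--Stratonovich identity
\begin{equation}\label{eq:hs}
\int \mathcal{D}R\; e^{-\frac12\tr R^2-i\tr RA}=\mathrm{const}\; e^{-\frac12\tr A^2}.
\end{equation}
For real symmetric or Hermitian matrices this is an ordinary Gaussian integral. In the bosonic sector of a time-reversal invariant system, the source $A$ is symmetric only with respect to the indefinite metric $L=\diag(1_m,-1_n)$, and $\tr R^2$ is indefinite on matrices of that symmetry. Sch\"afer and Wegner \cite{sw} dealt with this by moving $R$ into a complex domain. Pruisken and Sch\"afer \cite{ps} kept $R$ real and restricted it to the matrices $T^{-1}PT$, with $T\in\rO(m,n)$ and
\[
P=\diag(P_1,P_2)=\diag(p_{11},\dots,p_{1m},p_{21},\dots,p_{2n}).
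\]

Fyodorov \cite{yf} justified the pseudounitary version of this choice and found that, for $\rO(1,1)$, the modulus has to be removed from the Jacobian. Wei and Fyodorov \cite{wf} examined $\rO(2,1)$ and $\rO(2,2)$ and conjectured that, for all $m,n$ and positive definite $AL$,
\begin{gather}
\int\mathcal{D}P\; e^{-\frac12\tr P^2}\int_{\rO(m,n)}dT\; e^{-i\tr T^{-1}PTA}=\mathrm{const}\; e^{-\frac12\tr A^2},\label{eq:conj}\\
\mathcal{D}P=|\Delta(P_1)|\,|\Delta(P_2)|\prod_{a=1}^m\prod_{b=1}^n(p_{1a}-p_{2b})\,dP,\label{eq:DP}
\end{gather}
where $\Delta$ is the Vandermonde determinant. Fyodorov, Wei and Zirnbauer \cite{fwz} proved the conjecture in the following form: one inserts a Gaussian cutoff on the off-diagonal blocks of $R$, performs both integrations, and then removes the cutoff. M\"uller-Hill and Zirnbauer \cite{mz} extended that theorem to a general class of non-compact groups. To our knowledge these are the strongest results available. Both concern the Gaussian weight, the cone $AL>0$ and this one cutoff. Here we determine the integral for all sources, for general invariant weights, and with any Schwartz cutoff or with none.

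\medskip
Let $m,n\ge1$, $N=m+n$, $G=\rO(m,n)$ and $K=\rO(m)\times\rO(n)$. The sources range over the space
\[
\Q=\{R\in\mathbb{R}^{N\times N}: R=LR^{t}L\},\qquad d=\dim\Q=N(N+1)/2 .
\]
Write $R=R_++R_-$ and $\Q=\Q_+\oplus\Q_-$ for the splitting into block-diagonal and off-diagonal parts, and $\g=\kk\oplus\p$ for the same splitting of the Lie algebra of $G$. Multiplication by $L$ identifies $\p$ with $\Q_-$, and we put $\nu=\dim\p=mn$. All norms and flat measures come from the Hilbert--Schmidt norm. Thus
\begin{equation}\label{eq:norms}
2\|R_\pm\|^2=\|R\|^2\pm\tr R^2 .
\end{equation}

The Pruisken--Sch\"afer domain $D$ consists of the matrices $T^{-1}PT$ with $p_{1a}\ne p_{2b}$ for all $a,b$. Define
\[
\eps(T^{-1}PT)=\prod_{a,b}\sgn(p_{1a}-p_{2b})\quad\text{on }D,\qquad \eps=0\quad\text{on }\Q\setminus D,
\]
so that $\mathcal{D}P=\eps(P)|\Delta(P)|\,dP$. Let $\Omega$ be the union of $D$ and the set of matrices in $\Q$ with $N$ distinct complex eigenvalues. If these eigenvalues are all real, the eigenvectors are $L$-orthogonal, hence non-null, and the matrix lies in $D$. So every element of $\Omega\setminus D$ has a non-real eigenvalue. The set $\Omega$ is open, its complement has measure zero, and $\eps$ is locally constant on it. The cone $\mathcal{C}=\{A:AL>0\}$ is a proper subset of the part of $D$ where $\eps=1$.

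By a \emph{weight} we mean an $\rO(N)$-invariant function $f$ on the space $\Q_0$ of real symmetric $N\times N$ matrices. The basic example is $\gamma(R)=e^{-\frac12\tr R^2}$. We use the two Fourier transforms
\[
\F u(A)=(2\pi)^{-d/2}\int_{\Q}u(R)e^{-i\tr RA}dR,\qquad
\hat f(A)=(2\pi)^{-d/2}\int_{\Q_0}f(R)e^{-i\tr RA}dR .
\]
Both $f$ and $\hat f$ are symmetric functions of the eigenvalues, so they can be evaluated at any matrix with real spectrum. At all other matrices we set them equal to zero.

\begin{theorem}\label{thm:all}
For every bounded integrable weight $f$,
\begin{equation}\label{eq:main}
\F(\eps f)=(-i)^{mn}\,\eps\hat f
\end{equation}
as tempered distributions on the whole of $\Q$. In particular $\F(\eps\gamma)=(-i)^{mn}\eps\gamma$.

Let $\chi(R)=\int_\Q\rho(B)e^{-i\tr RB}dB$ be any Schwartz function with $\chi(0)=1$. Then, for every $A\in\Q$,
\begin{equation}\label{eq:cut}
\lim_{\delta\downarrow0}\,(2\pi)^{-d/2}\int_{D}\eps(R)f(R)\chi(\delta R)\,e^{-i\tr RA}dR=(-i)^{mn}\eps_\chi(A)\hat f(A),
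\end{equation}
where $\eps_\chi(A)=\int\rho(B)\lim_{\delta\downarrow0}\eps(A+\delta B)\,dB$. The integrals in \eqref{eq:cut} are bounded uniformly in $A$ and $\delta$. On $\Omega$ one has $\eps_\chi=\eps$ and the convergence is locally uniform.
\end{theorem}

Thus \eqref{eq:hs} holds, with the sign $\eps(A)$, for every $A\in D$, and the integral vanishes if $A$ has a non-real eigenvalue. Outside $\Omega$ the limit can depend on the cutoff. For odd $mn$, for example, $\eps_\chi(0)$ is $0$ if $\chi$ is even and $1$ if $\rho$ is supported in $\mathcal{C}$.

On $\Omega$ the cutoff can be dispensed with. Write $T=ke^Y$ with $k\in K$, $Y\in\p$, and combine $k$ and $P$ into $Z=k^{-1}Pk\in\Q_+$. Put
\begin{equation}\label{eq:J}
J(Z)=\det\nolimits_\p\big(Y\mapsto L[Z,Y]\big)=\prod_{a,b}(p_{1a}-p_{2b}),\qquad
h(Y)=\det\nolimits_\p\frac{\sinh\ad Y}{\ad Y}.
\end{equation}
We normalise Haar measure by $dT=dk\,h(Y)dY$, with compact groups having total mass one. For a Schwartz function $g$ on $\Q_+$ let
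\begin{equation}\label{eq:I}
I_g(A)=(2\pi)^{-d/2}\int_\p\left(\int_{\Q_+}J(Z)g(Z)\,e^{-i\tr e^{-Y}Ze^{Y}A}\,dZ\right)h(Y)\,dY .
\end{equation}

\begin{theorem}\label{thm:nocut}
For every Schwartz weight $f$ and every $A\in\Omega$, the inner and the outer integral defining $I_f(A)$ each converge absolutely, and
\[
I_f(A)=(-i)^{mn}\eps(A)\hat f(A).
\]
\end{theorem}

In \eqref{eq:conj} the group integral comes first. Its integrand has modulus one, so it must be read as an oscillatory integral,
\begin{equation}\label{eq:Phi}
\Phi(P,A)=\lim_{\delta\downarrow0}\int_G\chi(\delta T)\,e^{-i\tr T^{-1}PTA}\,dT,
\end{equation}
where $\chi$ is now a Schwartz function on $\mathbb{R}^{N\times N}$ with $\chi(0)=1$. Let $P_\sigma$ run through the $\binom Nm$ ways of distributing the entries of $P$ between the two blocks, and let
\[
c_l=(2\pi)^{l(l+1)/4}\Big/\int_{\mathbb{R}^l}e^{-\frac12\|x\|^2}|\Delta(x)|\,dx .
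\]

\begin{theorem}\label{thm:orbit}
Let $A\in\Omega$ and let $P$ have distinct entries. The limit \eqref{eq:Phi} exists, does not depend on $\chi$, and is continuous in $(P,A)$. If $A\in D$ and $\Lambda$ is the diagonal matrix of its eigenvalues, then
\begin{equation}\label{eq:orbit}
\sum_\sigma\eps(P_\sigma)\Phi(P_\sigma,A)=(-i)^{mn}\binom Nm\frac{c_N}{c_mc_n}\,\eps(A)\int_{\rO(N)}e^{-i\tr O^{-1}PO\Lambda}\,dO .
\end{equation}
If $A\in\Omega\setminus D$, the sum is zero. For every Schwartz weight,
\begin{equation}\label{eq:literal}
c_mc_n\int\mathcal{D}P\,f(P)\,\Phi(P,A)=(2\pi)^{d/2}(-i)^{mn}\eps(A)\hat f(A),
\end{equation}
and this integral converges absolutely.
\end{theorem}

For $f=\gamma$ and $A\in\mathcal{C}$, Eq.~\eqref{eq:literal} is \eqref{eq:conj} in its original order of integration, with the constant evaluated.

Wei and Fyodorov showed for $\rO(2,1)$ and $\rO(2,2)$ that the positive volume element fails, and the theorem of \cite{fwz} includes the uniqueness of the signs $\pm1$ attached to the components of $D$. Uniqueness holds in a much larger class.

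\begin{theorem}\label{thm:unique}
Let $w(P)$ be measurable, symmetric in the $p_{1a}$ and in the $p_{2b}$, and $O(e^{-\eta\|P\|})$ for some $\eta>0$. If
\begin{equation}\label{eq:w}
\int w(P)|\Delta(P)|\,\Phi(P,A)\,dP=\mathrm{const}\;e^{-\frac12\tr A^2}\qquad\text{for all }A\in\mathcal{C},
\end{equation}
then $w$ is almost everywhere a constant multiple of $\eps\gamma$. The conclusion is false if the decay condition is weakened to $O(e^{-\|P\|^\alpha})$, for any $\alpha<1$.
\end{theorem}

Several ideas in the proofs come from earlier work. Differentiating in $A$ and applying Stokes' theorem is the method of \cite{fwz}, and the oriented parametrisation by $(Y,Z)$ is that of \cite{mz}. We integrate over $Z$ before using Stokes' theorem, so that the boundary of $D$ never has to be analysed. For $f=\gamma$ the resulting form on $\p$ is, up to normalisation, a restriction of the Kudla--Millson form \cite{km}, which is a Mathai--Quillen Thom form \cite{mq,br}. Mihatsch, Sankaran and Yang \cite{msy} used the same principle, that orbital integrals of this form are Gaussians times intersection numbers, for the Jacquet--Rallis transfer. We give a direct argument and use no result of that theory. The pseudounitary counterpart of \eqref{eq:orbit} follows from known explicit formulas \cite{ros,fs}, whose orthogonal analogues are not available. Finally, \eqref{eq:main} is analogous to the compatibility of the Fourier transform with transfer on Lie algebras; see \cite{cl}.

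Section~\ref{sec:proof} proves Theorems~\ref{thm:nocut} and~\ref{thm:all}, and Section~\ref{sec:orbit} proves Theorem~\ref{thm:orbit}. Section~\ref{sec:other} treats the groups of \cite{mz}. Two auxiliary lemmas and Theorem~\ref{thm:unique} are proved in the appendices.

\section{Verification of the formula for the O$(m,n)$ case}\label{sec:proof}

Put $\Psi(Y,Z)=e^{-Y}Ze^Y$ and $A^Y=e^YAe^{-Y}$. We write $A^Y_\pm$ for $(A^Y)_\pm$. The letters $c,C$ denote positive constants which may change from line to line. The following two facts are proved in Appendices~\ref{app:jac} and~\ref{app:growth}.

\begin{lemma}\label{lem:jac}
The map $\Psi:\p\times\Q_+\to\Q$ has Jacobian $h(Y)J(Z)$ and restricts to a diffeomorphism of $\p\times\{J\neq0\}$ onto $D$. Moreover $\mathcal{C}\subset D$ and $\eps=1$ on $\mathcal{C}$.
\end{lemma}

\begin{lemma}\label{lem:growth}
For every compact $U\subset\Omega$ there are $c,\kappa>0$ such that
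\begin{equation}\label{eq:growthT}
\|TAT^{-1}\|\ge c\|T\|^{\kappa}\qquad(A\in U,\ T\in G).
\end{equation}
\end{lemma}

Lemma~\ref{lem:jac} and the usual polar coordinates on $\Q_+$ give, for integrable $u$,
\begin{equation}\label{eq:weyl}
\int_\Q\eps u\,dR=\int_\p h(Y)\,dY\int_{\Q_+}J(Z)\,u(\Psi(Y,Z))\,dZ=c_mc_n\int\mathcal{D}P\int_Gu(T^{-1}PT)\,dT .
\end{equation}
The spectrum of $Y\in\p$ is symmetric about zero, so $e^{\|Y\|/\sqrt N}\le\|e^Y\|\le\sqrt Ne^{\|Y\|}$. Also $h(Y)\le e^{C\|Y\|}$. Hence $\int_G\|T\|^{-r}dT<\infty$ for large $r$. By \eqref{eq:norms} and \eqref{eq:growthT},
\begin{equation}\label{eq:growth}
1+\|A^Y_\pm\|\ge ce^{c\|Y\|}\qquad(A\in U,\ Y\in\p).
\end{equation}

The inner integral in \eqref{eq:I} equals $F_g(A_+^Y)$, where
\[
F_g(B)=\int_{\Q_+}J(Z)g(Z)e^{-i\tr ZB}dZ\qquad(B\in\Q_+)
\]
is a Schwartz function depending continuously on $g$. By \eqref{eq:growth}, $F_g(A^Y_+)$ and all its derivatives in $A$ decay faster than any exponential of $\|Y\|$, uniformly for $A\in U$. Therefore the outer integral converges absolutely and may be differentiated under the integral sign on $\Omega$. For fixed $A\in\Omega$ it is a continuous functional of $g$ on Schwartz space.

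\subsection{Particular example of the Gaussian weight}\label{sec:gauss}

The mechanism is visible for $m=n=1$. With $\theta$ the off-diagonal entry of $Y$, the traceless part of $A^Y_+$ is $a(\theta)L$, and the inner integral is proportional to $a(\theta)e^{-a(\theta)^2}$. If the eigenvalues of $A$ are real, then $a=a_0\cosh(2\theta+\theta_0)$ and the $\theta$-integral is $\frac12\sqrt\pi\,\sgn(a_0)e^{-a_0^2}$. If they are not real, then $a=a_0\sinh(2\theta+\theta_0)$ and the integral vanishes.

For general $m,n$ consider
\[
\Xi(A)=e^{\frac12\tr A^2}I_\gamma(A)=(2\pi)^{-d/2}\int_\p dY\int_{\Q_+}h(Y)J(Z)\,\gamma\big(\Psi(Y,Z)+iA\big)\,dZ .
\]
We show first that $\Xi$ is locally constant on $\Omega$, and then find its values.

Fix $A\in\Omega$ and $B\in\Q$, and put $u(R)=\gamma(R+iA)$. The derivative of $u$ with respect to $A$ in the direction $B$ is $i\partial_Bu$. Pulling back the identity $\partial_Bu\,dR=d(u\,\iota_BdR)$ by $\Psi$ gives
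\[
hJ\cdot(\partial_Bu)\circ\Psi=\operatorname{div}\big((u\circ\Psi)\,v\big)\qquad\text{on }\p\times\Q_+ .
\]
The components of the vector field $v=(v_\p,v_+)$ are linear combinations of minors of $d\Psi$. They are polynomials in $Z$ of degree at most $\nu$, with coefficients that are smooth in $Y$ and $O(e^{C\|Y\|})$. Furthermore
\[
u\circ\Psi=\exp\big(\tfrac12\tr A^2-\tfrac12\|Z\|^2-i\tr ZA^Y_+\big).
\]
The divergence in $Z$ integrates to zero, so
\[
\partial_B\Xi(A)=i(2\pi)^{-d/2}\int_\p\operatorname{div}V(Y)\,dY,\qquad V(Y)=\int_{\Q_+}(u\circ\Psi)\,v_\p\,dZ .
\]
The last integral is the Fourier transform of a polynomial times a Gaussian, whence
\[
|V(Y)|\le Ce^{C\|Y\|}\big(1+\|A_+^Y\|\big)^{\nu}e^{-\frac12\|A^Y_+\|^2}.
\]
By \eqref{eq:growth}, the flux of $V$ through the sphere $\|Y\|=r$ tends to zero as $r\to\infty$. Hence $\partial_B\Xi(A)=0$.

In particular $\Xi(A)=\Xi(tA)$ for $t>0$, and we may let $t\to\infty$. Completing the square in $Z$ and using $\tr A^2=\|A^Y_+\|^2-\|A^Y_-\|^2$, we get
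\begin{equation}\label{eq:t}
\Xi(tA)=(2\pi)^{-d/2}\int_\p h(Y)\,e^{-\frac{t^2}2\|A_-^Y\|^2}\int_{\Q_+}J\big(Z-itA^Y_+\big)e^{-\frac12\|Z\|^2}dZ\,dY .
\end{equation}

Suppose that $A$ has a non-real eigenvalue. Then $A^Y$ is never symmetric, so $A_-^Y$ never vanishes. Together with \eqref{eq:growth} this gives $\|A^Y_-\|^2\ge c(1+\|Y\|^2)$. Thus \eqref{eq:t} is $O(t^\nu e^{-ct^2/2})$, and $\Xi(A)=0$.

Suppose next that $A\in\Q_+$ and $J(A)\ne0$. The operator $\ad Y$ is self-adjoint on $\Q$ and exchanges $\Q_+$ with $\Q_-$. Therefore
\begin{equation}\label{eq:sinh}
A^Y_-=\sinh(\ad Y)A,\qquad \|A^Y_-\|\ge\|[Y,A]\|\ge c\|Y\| .
\end{equation}
Replace $Y$ by $Y/t$ in \eqref{eq:t}. Since $J$ is homogeneous of degree $\nu$, the integrand becomes
\[
h(Y/t)\,e^{-\frac12\|tA_-^{Y/t}\|^2}J\big(Z/t-iA_+^{Y/t}\big)e^{-\frac12\|Z\|^2}.
\]
For $t\ge1$ it is bounded by $Ce^{C\|Y\|-c\|Y\|^2}(1+\|Z\|)^\nu e^{-\|Z\|^2/2}$. Dominated convergence gives
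\[
\Xi(A)=(2\pi)^{-\nu/2}(-i)^\nu J(A)\int_\p e^{-\frac12\|[Y,A]\|^2}dY=(-i)^\nu\frac{J(A)}{|J(A)|}.
\]
A general element $\Psi(Y,Z)$ of $D$ is joined to $Z$ inside $D$ by the path $s\mapsto\Psi(sY,Z)$. We have therefore proved
\begin{equation}\label{eq:gauss}
I_\gamma(A)=(-i)^\nu\eps(A)\gamma(A)\qquad(A\in\Omega).
\end{equation}

\subsection{General calculation for invariant weights}\label{sec:weights}

Conjugation by $\diag(1_m,i1_n)$ identifies $\Q_0$ with $\Q_+\oplus i\Q_-$ and fixes $\Q_+$ pointwise. In this way $\Q$ and $\Q_0$ become real forms of one complex space $\Q_{\mathbb C}$, with the same bilinear form $\tr RA$. An invariant polynomial $q$ on $\Q_0$ extends to $\Q_{\mathbb C}$. The extension is annihilated by $\kk\oplus i\p$, hence by $\g$, so $q(\Psi(Y,Z))=q(Z)$.

Let $q(i\partial)$ be the constant coefficient operator in $A$ defined by
\[
q(i\partial)e^{-i\tr RA}=q(R)e^{-i\tr RA}.
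\]
Then $q(i\partial)\gamma=q^*\gamma$ for a polynomial $q^*$ on $\Q_{\mathbb C}$. On $\Q_0$ we have $q^*\gamma=\widehat{q\gamma}$, so $q^*$ is also invariant. Now apply $q(i\partial)$ to \eqref{eq:gauss}. Since $\eps$ is locally constant on $\Omega$,
\[
I_{q\gamma}(A)=(-i)^\nu\eps(A)\,(q^*\gamma)(A)=(-i)^\nu\eps(A)\,\widehat{q\gamma}(A).
\]

The Hermite expansion of a Schwartz function on $\Q_0$, truncated by total degree, converges to it in Schwartz space \cite[Appendix to V.3]{rs}. The truncations commute with all orthogonal maps of $\Q_0$. Hence every Schwartz weight is a limit of weights $q\gamma$ with $q$ invariant. Both $I_f(A)$ and $\hat f(A)$ are continuous in $f$, and Theorem~\ref{thm:nocut} follows.

\subsection{Extension to the whole space of sources}\label{sec:whole}

Theorem~\ref{thm:nocut} holds off a null set. To obtain \eqref{eq:main} we must exclude distributions supported on that set. Let $f$ be a Schwartz weight and $\psi$ a Schwartz function on $\Q$. By \eqref{eq:weyl}, and Fubini's theorem at fixed $Y$,
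\begin{equation}\label{eq:pair}
\int_\Q\eps f\,\F\psi\,dR=(2\pi)^{-d/2}\int_\p h(Y)\,dY\int_\Q\psi(A)F_f(A^Y_+)\,dA .
\end{equation}
We claim that the double integral on the right converges absolutely.

By \eqref{eq:norms}, $\|A^Y\|^2\le2\|A^Y_+\|^2+\|A\|^2$. Hence
\[
|\psi(A)F_f(A^Y_+)|\le C\big(1+\|A\|^2+\|A^Y\|^2\big)^{-d}.
\]
A linear change of variables shows that the integral of the right-hand side over $A$ is a constant multiple of $\det_\Q(1+e^{2\ad Y})^{-1/2}$. Let $y_1,\dots,y_N$ be the eigenvalues of $Y$; their sum is zero. The map $R\mapsto RL$ identifies $\Q$ with the symmetric square of $\mathbb{R}^N$ and $\g$ with the exterior square. So $\ad Y$ has the eigenvalues $y_a+y_b$, with $a\le b$ on $\Q$ and with $a<b$ on $\g$. In particular
\[
\det\nolimits_\Q(1+e^{2\ad Y})=\prod_{a\le b}2\cosh(y_a+y_b).
\]
The operator $(\ad Y)^2$ has the same non-zero spectrum on $\p$ and on $\kk$, so
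\[
h(Y)^2=\prod_{a<b}\frac{\sinh(y_a+y_b)}{y_a+y_b}\le\prod_{a<b}\cosh(y_a+y_b).
\]
Only the terms with $a=b$ survive in the quotient:
\begin{equation}\label{eq:key}
h(Y)\det\nolimits_\Q(1+e^{2\ad Y})^{-1/2}\le\prod_a(\cosh2y_a)^{-1/2}\le Ce^{-\|Y\|}.
\end{equation}
This is integrable over $\p$, which proves the claim. (Comparisons of this kind between the weights of a representation and the roots underlie the temperedness criterion of \cite{bk}.)

We may now interchange the integrals in \eqref{eq:pair}. The result is $\int\psi I_f\,dA$, and Theorem~\ref{thm:nocut} gives \eqref{eq:main} for Schwartz weights.

If $f$ is only bounded and integrable, radial mollification and truncation give uniformly bounded Schwartz weights $f_l$ converging to $f$ in $L^1(\Q_0)$ and almost everywhere. By \eqref{eq:weyl}, a null set of eigenvalues corresponds to a null set in $D$. So $\eps f_l\to\eps f$ boundedly and almost everywhere, while $\hat f_l\to\hat f$ uniformly. This proves \eqref{eq:main} in general.

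By \eqref{eq:main}, the expression under the limit in \eqref{eq:cut} equals
\[
(-i)^{mn}\int_\Q\rho(B)\,(\eps\hat f)(A+\delta B)\,dB .
\]
It is bounded by $\|\rho\|_1\|\hat f\|_\infty$. It converges locally uniformly on $\Omega$, because $\eps\hat f$ is continuous there and $\int\rho=1$. For arbitrary $A$ and $B$, the function $\delta\mapsto\eps(A+\delta B)$ is semialgebraic with finitely many values, hence constant for small $\delta>0$. If this constant is not zero, continuity of the eigenvalues gives $\hat f(A+\delta B)\to\hat f(A)$. Dominated convergence completes the proof of Theorem~\ref{thm:all}.

The cutoff used in \cite{fwz,mz} is $e^{-2\delta^2\|R_-\|^2}$, up to the name of the parameter. By \eqref{eq:norms},
\begin{equation}\label{eq:old}
\gamma(R)\,e^{-2\delta^2\|R_-\|^2}=\gamma\big(\sqrt{1-2\delta^2}\,R\big)\,e^{-\|\delta R\|^2}.
\end{equation}
After a rescaling of $R$, the locally uniform convergence in \eqref{eq:cut} therefore covers this cutoff as well.

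\section{Results for individual orbits}\label{sec:orbit}

In this section we prove Theorem~\ref{thm:orbit}. Let $U\subset\Omega$ be compact and let $\operatorname{spr}$ denote the spectral radius. Then
\begin{equation}\label{eq:comm}
\|R\|\le C\big(\|[A,R]\|+\operatorname{spr}R\big)\qquad(A\in U,\ R\in\Q).
\end{equation}
By homogeneity and compactness, it suffices to check that no non-zero nilpotent $R\in\Q$ commutes with $A$. If $A$ has distinct eigenvalues, every matrix commuting with it is diagonalisable. If $A\in D$, we may take it diagonal. A matrix $R\in\Q$ commuting with it is then block diagonal, hence symmetric, and again diagonalisable.

Put $R=T^{-1}PT$ and $\phi(T)=\tr RA$. Let $Y_a$ be an orthonormal basis of $\g$, and let $X_a$ be the corresponding left-invariant vector fields on $G$. They preserve $dT$, since $G$ is unimodular. We have $X_a\phi=\tr Y_a[A,R]$ and $[A,R]\in\g$, so
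\[
\omega:=1+\sum_a(X_a\phi)^2=1+\|[A,R]\|^2 .
\]
The operator
\[
\mathcal{L}=\omega^{-1}\Big(1+i\sum_a(X_a\phi)X_a\Big)
\]
fixes $e^{-i\phi}$. Every iterated derivative of $\phi$ is linear in $R$, and \eqref{eq:comm} gives $1+\|R\|\le C(1+\|P\|)\,\omega^{1/2}$. Hence the derivatives of order $l$ of the coefficients of $\mathcal{L}$ are $O\big((1+\|P\|)^l\omega^{-1/2}\big)$. The $X_a$-derivatives of $\chi(\delta T)$, of any positive order, are bounded uniformly in $\delta$ and tend pointwise to zero. For the transpose $\mathcal{L}^t$ and every integer $r\ge0$ it follows that
\begin{equation}\label{eq:ibp}
\big|(\mathcal{L}^t)^r\chi(\delta T)\big|\le C_r(1+\|P\|)^{2r}\big(1+\|T^{-1}PT\|\big)^{-r}.
\end{equation}
Apply Lemma~\ref{lem:growth} to $P$. For large $r$, it bounds the right-hand side by an integrable function of $T$, locally uniformly in $P$. Integrating by parts in \eqref{eq:Phi} and using dominated convergence, we obtain
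\[
\Phi(P,A)=\int_Ge^{-i\phi}\,(\mathcal{L}^t)^r1\;dT .
\]
This proves existence, continuity and independence of $\chi$. It also follows that $\Phi$ is unchanged by permutations within $P_1$ and within $P_2$.

Now let $g$ be a $K$-invariant Schwartz function on $\Q_+$. By \eqref{eq:weyl}, for $r>d$,
\begin{equation}\label{eq:dom}
\int|\Delta(P)|\,dP\int_G\big(1+\|T^{-1}PT\|\big)^{-r}dT=C\int_D(1+\|R\|)^{-r}dR<\infty .
\end{equation}
By \eqref{eq:ibp} and \eqref{eq:dom}, the integral $\int\mathcal{D}P\,g(P)\Phi(P,A)$ converges absolutely, and the limit $\delta\downarrow0$ may be taken outside it. Choose $\chi(M)=e^{-\|M\|^2}$, so that $\chi(\delta ke^Y)$ does not depend on $k$. Fubini's theorem at fixed $\delta$ then gives
\begin{equation}\label{eq:orders}
c_mc_n\int\mathcal{D}P\,g(P)\Phi(P,A)=\lim_{\delta\downarrow0}\int_\p\chi(\delta e^Y)F_g(A^Y_+)h(Y)\,dY=(2\pi)^{d/2}I_g(A).
\end{equation}
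With Theorem~\ref{thm:nocut}, this is \eqref{eq:literal}.

Finally, let $f(P)$ be smooth, fully symmetric and compactly supported away from $\Delta=0$. Such an $f$ is a Schwartz weight. Symmetrising in $P$ turns the left-hand side of \eqref{eq:literal} into
\[
c_mc_n\binom Nm^{-1}\int f(P)|\Delta(P)|\sum_\sigma\eps(P_\sigma)\Phi(P_\sigma,A)\,dP .
\]
The right-hand side is zero for $A\notin D$. For $A\in D$, polar coordinates on $\Q_0$ turn it into
\[
(-i)^{mn}\eps(A)\,c_N\int f(P)|\Delta(P)|\int_{\rO(N)}e^{-i\tr O^{-1}PO\Lambda}\,dO\,dP .
\]
The two functions integrated against $f|\Delta|$ are symmetric and continuous, and $f$ is arbitrary. This proves \eqref{eq:orbit} and the vanishing statement.

As a check on the constant, take $m=n=1$, $P=pL$ and $A=aL$ with $x=2pa>0$. Here $c_1=1$ and $c_2=\pi/\sqrt2$, and \eqref{eq:orbit} reduces to the Mehler--Sonine formula $\int_{-\infty}^\infty\sin(x\cosh\theta)\,d\theta=\pi J_0(x)$.

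\section{Results for other symmetry groups}\label{sec:other}

Let $L$ be Hermitian with $L^2=1$. Let $\g$ and $\Q$ be real vector spaces of complex $N\times N$ matrices, both stable under conjugation by $L$, such that
\begin{gather*}
Y^\dagger=-LYL\quad(Y\in\g),\qquad R^\dagger=LRL\quad(R\in\Q),\qquad L\in\Q,\\
[\g,\g]+[\Q,\Q]\subset\g,\qquad[\g,\Q]\subset\Q .
\end{gather*}
These conditions hold in the setting of \cite{mz}, which includes $\mathrm{U}(m,n)$ and $\mathrm{Sp}(m,n)$. Conjugation by $L$ splits $\g=\kk\oplus\p$ and $\Q=\Q_+\oplus\Q_-$. The map $Y\mapsto LY=\frac12[L,Y]$ is an isometry of $\p$ onto $\Q_-$. The connected group $G$ with Lie algebra $\g$ has the polar decomposition $G=Ke^{\p}$, where $K$ consists of unitary matrices commuting with $L$.

Put $d=\dim\Q$ and $\nu=\dim\p$, and assume $\nu\ge1$. Define $J$ and $h$ by the determinants in \eqref{eq:J}, and set
\[
D=\Psi(\p\times\{J\ne0\}),\qquad \eps(\Psi(Y,Z))=\sgn J(Z).
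\]
A weight is now a function on $\Q_0=\Q_+\oplus i\Q_-$ invariant under $\exp(\kk\oplus i\p)$. It is evaluated on $D$ by $f(\Psi(Y,Z))=f(Z)$.

\begin{theorem}\label{thm:other}
In this setting Lemma~\ref{lem:jac} holds. For every Schwartz weight $f$ and every $A\in D$,
\[
I_f(A)=(-i)^\nu\eps(A)\hat f(A).
\]
The limit on the left of \eqref{eq:cut} has the same value for every Schwartz cutoff, locally uniformly on $D$.
\end{theorem}

\begin{proof}
Appendix~\ref{app:jac} and the first part of Appendix~\ref{app:growth} use only the properties just listed. They give Lemma~\ref{lem:jac}, and Lemma~\ref{lem:growth} for $U\subset D$. The general arguments of Sections~\ref{sec:gauss} and~\ref{sec:weights}, for $A\in D$, use only these lemmas and the same properties. This proves the formula for $I_f$.

If $\psi$ has compact support in $D$, then \eqref{eq:growth} justifies the interchange in \eqref{eq:pair}. So the tempered distribution $\F(\eps f)$ equals the continuous function $I_f$ on $D$. The regularised integral in \eqref{eq:cut} is the convolution of $\F(\eps f)$ with a Schwartz approximate identity. Such a convolution converges locally uniformly on any open set where the distribution is a continuous function.
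\end{proof}

By \eqref{eq:old}, the case $f=\gamma$, $A\in\mathcal{C}$ is the Pruisken--Sch\"afer identity of \cite[Theorem 2.1]{mz}. Since $J(L)=2^\nu\ne0$, Lemma~\ref{lem:jac} also shows that $\Psi$ is injective and regular off a null set. This was left as a hypothesis in \cite[Corollary 2.2]{mz}.

The whole-space formula \eqref{eq:main} does not extend to $\mathrm{U}(m,n)$ or $\mathrm{Sp}(m,n)$. For these groups $J=\prod_{a,b}(p_{1a}-p_{2b})^\beta$ with $\beta=2$ or $4$, so $\eps\gamma\ge0$. A bounded non-negative function with bounded Fourier transform is integrable, as one sees by testing against widening Gaussians. But $\int\eps\gamma\,dR=\infty$, because $\int_\p h\,dY=\infty$. Hence $\F(\eps\gamma)$ is not a bounded function for these groups.

\appendix

\section{Jacobian and injectivity of the parametrisation}\label{app:jac}

We prove Lemma~\ref{lem:jac}. The variation of $\Psi$ is
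\[
\delta\Psi=e^{-Y}\big(\delta Z+[Z,\vartheta]\big)e^Y,\qquad
\vartheta=(\delta e^Y)e^{-Y}=\frac{e^{\ad Y}-1}{\ad Y}\,\delta Y .
\]
Conjugation by $e^Y$ has determinant one on $\Q$. The $\kk$-component of $\vartheta$ contributes only to the $\Q_+$-component of $\delta Z+[Z,\vartheta]$. The $\p$-component of $\vartheta$ is $(\sinh\ad Y/\ad Y)\,\delta Y$. So the differential is block triangular, with determinant $h(Y)J(Z)$ when $\Q_-$ is identified with $\p$ by $L$.

Suppose that $\Psi(Y,Z)=\Psi(Y',Z')$ and $J(Z)\ne0$. Write $e^{Y'}e^{-Y}=ke^W$ with $k\in K$ and $W\in\p$. Then $e^WZe^{-W}=k^{-1}Z'k\in\Q_+$, that is, $\sinh(\ad W)Z=0$. As $\ad W$ is self-adjoint, $[W,Z]=0$, and $J(Z)\ne0$ forces $W=0$. Uniqueness of the polar decomposition in $e^{Y'}=ke^Y$ gives $Y'=Y$, and then $Z'=Z$. Thus $\Psi$ is an injective local diffeomorphism on $\p\times\{J\ne0\}$. Its image is $D$ by the polar decomposition.

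Now let $AL>0$. The function
\[
T\mapsto\tr LTAT^{-1}=\tr T(AL)T^\dagger\ge c\|T\|^2
\]
is invariant under left multiplication by $K$ and attains its minimum at some $T=e^Y$. At that point
\[
0=\tr L[W,A^Y]=2\tr LWA^Y\qquad\text{for all }W\in\p,
\]
so $Z=A^Y$ lies in $\Q_+$. Since $LZ>0$, the operator $W\mapsto L[Z,W]=LZW+WLZ$ is positive definite on $\p$. Hence $J(Z)>0$, so $A\in D$ and $\eps(A)=1$.

\section{Proof of Eq.~\eqref{eq:growthT}}\label{app:growth}

It is enough to prove the estimate in a neighbourhood of each point of $\Omega$.

\emph{Points of $D$.} We use the convexity of the norm along $e^{\p}$, familiar from the work of Kempf and Ness \cite{kn}. Let $Z$ lie in a compact subset of $\{J\ne0\}\subset\Q_+$, so that $\|[Y,Z]\|\ge c\|Y\|$. The function $x\mapsto\sinh^2\sqrt x$ has non-negative Taylor coefficients and is therefore convex. Jensen's inequality for the spectral measure of $(\ad Y)^2$ gives
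\[
\|Z^Y_-\|=\|\sinh(\ad Y)Z\|\ge\|Z\|\sinh\frac{\|[Y,Z]\|}{\|Z\|}.
\]
Thus $\|Z^Y\|^2=\|Z\|^2+2\|Z^Y_-\|^2\ge ce^{c\|Y\|}$. Since $\|ke^Y\|\le\sqrt Ne^{\|Y\|}$, this is \eqref{eq:growthT} for $A=Z$. By Lemma~\ref{lem:jac}, a compact subset of $D$ consists of matrices $e^{-W}Ze^W$ with $(W,Z)$ in a compact subset of $\p\times\{J\ne0\}$. For these, apply the estimate to $Z$ and $Te^{-W}$.

\emph{Points with distinct eigenvalues $\lambda_1,\dots,\lambda_N$.} Choose eigenvectors $v_a\in\mathbb{C}^N$ with $v_a^tLv_b=\delta_{ab}$. The spectral projections of $A$ are $v_av_a^tL$ and have norm $\|v_a\|^2$, so the $v_a$ are locally bounded as $A$ varies. The spectral projections of $TAT^{-1}$ are
\[
(Tv_a)(Tv_a)^tL=\prod_{b\ne a}\frac{TAT^{-1}-\lambda_b}{\lambda_a-\lambda_b}.
\]
Hence $\|Tv_a\|^2\le C(1+\|TAT^{-1}\|)^{N-1}$. Since $T=\sum_a(Tv_a)v_a^tL$, the same bound holds for $\|T\|^2$. Finally $\|TAT^{-1}\|\ge\max_a|\lambda_a|\ge c$. This gives \eqref{eq:growthT} with $\kappa=2/(N-1)$.

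\section{Calculation with other choices of the volume element}\label{app:unique}

We prove Theorem~\ref{thm:unique}. The integral in \eqref{eq:w} converges absolutely, locally uniformly in $A$, by \eqref{eq:ibp} and \eqref{eq:dom}. By \eqref{eq:literal} we may subtract a multiple of $\eps\gamma$ from $w$ and assume that the constant in \eqref{eq:w} is zero. We must show that $w=0$ almost everywhere.

\emph{Separation of the spectra.} For $\psi\in C_c^\infty(\mathcal{C})$, dominated convergence gives
\[
\Phi_\psi(P):=\int\Phi(P,A)\psi(A)\,dA=(2\pi)^{d/2}\int_G\F\psi(T^{-1}PT)\,dT .
\]
If $q$ is an invariant polynomial, replacing $\psi$ by $q(-i\partial)\psi$ multiplies $\Phi_\psi$ by $q(P)$. Hence the symmetric function
\[
u_\psi(P)=|\Delta(P)|\sum_{\pi\in S_N}w(\pi P)\Phi_\psi(\pi P)
\]
is orthogonal to all symmetric polynomials, and therefore to all polynomials. By \eqref{eq:weyl},
\[
\int|u_\psi(P)|e^{\eta\|P\|}dP\le C\int_D|\F\psi|\,dR<\infty .
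\]
The Fourier transform of $u_\psi$ is thus analytic near $\mathbb{R}^N$, and all its derivatives vanish at the origin. So $u_\psi=0$ almost everywhere. Let $\psi$ run through a countable family of approximate identities centred at a dense set of points of $\mathcal{C}$, and use the continuity of $\Phi$. For almost every $P$ we obtain
\begin{equation}\label{eq:lin}
\sum_{\pi\in S_N}w(\pi P)\Phi(\pi P,A)=0\qquad\text{for all }A\in\mathcal{C}.
\end{equation}

\emph{Separation of the orbits.} Fix such a $P$ with distinct entries. Choose a diagonal $A\in\mathcal{C}$, with distinct entries $\lambda_a$, for which the $N!$ numbers $\tr(\pi P)A$ are distinct. We evaluate $\Phi(P,tA)$ as $t\to\infty$, in the notation of Section~\ref{sec:orbit}.

The critical points of $\phi$ are given by $[A,R]=0$. They are the signed permutation matrices in $K$. At these points $R=\diag(r_1,\dots,r_N)=\tau P$ with $\tau\in S_m\times S_n$, and the Hessian on $\g$ is
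\[
\tr[[R,Y],Y]A=-2\sum_{a<b}L_{aa}L_{bb}(r_a-r_b)(\lambda_a-\lambda_b)Y_{ab}^2 .
\]
It is non-degenerate and depends on the critical point only through $R$.

Outside a large compact subset of $G$ we have $\|[A,R]\|\ge c(1+\|R\|)$, by \eqref{eq:comm} and Lemma~\ref{lem:growth}. There we integrate by parts repeatedly with the operator $it^{-1}\|[A,R]\|^{-2}\sum_a(X_a\phi)X_a$, which fixes $e^{-it\phi}$. As in \eqref{eq:ibp}, this region contributes $O(t^{-r})$ for every $r$, uniformly in $\delta$. On the compact part, the stationary phase formula \cite[Theorem 7.7.5]{hor} gives
\[
t^{N(N-1)/4}\,\Phi(P,tA)=\sum_{\tau\in S_m\times S_n}b(\tau P)\,e^{-it\tr(\tau P)A}+o(1).
\]
The coefficients $b$ are non-zero, because the $2^N$ critical points belonging to a given $\tau$ contribute equally. Substituting this in \eqref{eq:lin}, we find
\[
\sum_{\pi\in S_N}w(\pi P)\,b(\pi P)\,e^{-it\tr(\pi P)A}\longrightarrow0\qquad(t\to\infty).
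\]
The frequencies are distinct. Taking the mean square in $t$ shows that every coefficient vanishes, and so $w(P)=0$.

\emph{Sharpness of the decay condition.} Given $\alpha<1$, choose $s>0$ with $s/(s+1)>\alpha$. Let $g$ be the function on $\Q_+$ whose Fourier transform is
\[
\exp\big(-(1-\|B+L\|^2)^{-s}\big)\quad\text{for }\|B+L\|<1,
\]
and zero elsewhere. This transform is compactly supported and of Gevrey class $1+1/s$. Hence $g$ is a non-zero $K$-invariant Schwartz function with $g(Z)=O(e^{-\|Z\|^\alpha})$. The function $F_g$ is obtained from the transform by applying a differential operator. It is therefore supported in the ball $\|B+L\|\le1$, on which $\tr LB\le\sqrt N-N<0$. For $A\in\mathcal{C}$, on the other hand,
\[
\tr LA^Y_+=\tr e^Y(AL)e^Y>0\qquad\text{for all }Y\in\p .
\]
Thus $I_g=0$ on $\mathcal{C}$. By \eqref{eq:orders}, the density $w=\eps(\gamma+g)$ satisfies \eqref{eq:w}. It is not a multiple of $\eps\gamma$, because $g$ has a compactly supported Fourier transform. This completes the proof of Theorem~\ref{thm:unique}.

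\end{document}
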